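\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\textbf{M\"obius geometry of Dupin submanifolds\\ in arbitrary codimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the Dupin submanifolds with constant M\"obius curvatures in every codimension, with no assumption on the normal connection. Locally, up to a M\"obius transformation, they are the submanifolds of spheres with constant principal curvatures, and the cylinders and cones over submanifolds with constant principal curvatures. The case of hypersurfaces is a theorem of Li, Qing and Wang. We then show that both hypotheses can be removed when the substantial codimension is at least two and the normal holonomy is not transitive. In that case it is enough that the \emph{number} of distinct principal curvatures be constant along parallel normal fields.
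\end{abstract}

\section{Introduction}

Let $f:M^n\to\R^{n+p}$, $n\ge 2$, be a smooth immersion of a connected manifold. We assume throughout that $f$ is not totally umbilical, and we regard $\R^{n+p}$ as part of $\Sp^{n+p}$ by stereographic projection. For a normal vector $\xi$, let $\lambda_1(\xi)\le\dots\le\lambda_n(\xi)$ be the eigenvalues of the shape operator $\mathcal A_\xi$, and let $r(\xi)$ be the number of distinct ones. Following Pinkall \cite{P}, a curvature surface is a connected submanifold $S\subset M^n$ with a unit normal field $\xi$ of $f$, parallel along $S$, such that every $T_xS$ is an eigenspace of $\mathcal A_\xi$. One calls $f$ \emph{Dupin} if the corresponding eigenvalue is constant on every such $S$.

The basic examples are the submanifolds with \emph{constant principal curvatures} \cite{S,HOT}. For these, $\lambda_i(\xi(t))$ is constant for every parallel normal field $\xi(t)$ along every curve. Those with flat normal bundle are the isoparametric submanifolds \cite{Te}, and Heintze, Olmos and Thorbergsson \cite{HOT} proved that the others are their focal manifolds. By Thorbergsson \cite{Th}, a compact, full, irreducible isoparametric submanifold of codimension at least two in a sphere is an orbit of the isotropy representation of a symmetric space.

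The Dupin property is preserved by M\"obius transformations, while constancy of the principal curvatures is not. It is therefore natural to ask for an invariant characterization of these examples. For hypersurfaces, Miyaoka \cite{M} considered the ratios $(\lambda_i-\lambda_j)/(\lambda_i-\lambda_k)$ and the cross-ratios of the $\lambda_i$, known as M\"obius and Lie curvatures. Li, Qing and Wang \cite[Theorem 1.1]{LQW} showed that a Dupin hypersurface with $r\ge3$ and constant M\"obius curvatures is locally a M\"obius image of an isoparametric hypersurface of a sphere or of a cone over one. Cecil, Chi and Jensen \cite{CCJ} had conjectured a similar rigidity, up to Lie equivalence, for compact or irreducible proper Dupin hypersurfaces with constant Lie curvatures. A solution of their conjecture is announced in the recent preprint \cite{Lie}.

In higher codimension the classifications known to us need strong additional hypotheses. Hu and Zhai \cite{HZ} assume that the M\"obius second fundamental form is parallel. Antas \cite{A1,A2} assumes that the normal bundle is flat and that the submanifold is conformally flat or M\"obius semi-parallel. In the metric setting, Olmos and Ria\~no-Ria\~no \cite{OR} showed that constant principal curvatures can be detected from the traceless shape operators. Here we treat the general case.

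\begin{Definition}
We say that $f$ has \emph{constant multiplicities} if $r(\xi(t))$ is constant for every parallel normal field $\xi(t)$ along every curve. The \emph{M\"obius curvatures} of $f$ are the ratios
$$\frac{\lambda_i(\xi)-\lambda_j(\xi)}{\lambda_k(\eta)-\lambda_l(\eta)},$$
where $\xi,\eta$ are normal vectors at the same point and the denominator is not zero. We say that $f$ has \emph{constant M\"obius curvatures} if it has constant multiplicities and these ratios are constant whenever $\xi,\eta$ are parallel along a curve.
\end{Definition}

Both conditions are M\"obius invariant. For $p=1$ they are properness and the constancy of the usual M\"obius curvatures. Our first result extends \cite[Theorem 1.1]{LQW} to every codimension.

\begin{Theorem}\label{th1}
The immersion $f:M^n\to\R^{n+p}$ is Dupin with constant M\"obius curvatures if and only if it is locally M\"obius equivalent to one of the following:

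(1) a submanifold of $\Sp^{n+p}$ with constant principal curvatures;

(2) a cylinder over a submanifold $M^k\subset\R^{k+p}$ with constant principal curvatures, $1\le k<n$;

(3) a cone over a submanifold $M^k\subset\Sp^{k+p}$ with constant principal curvatures, $1\le k<n$.
\end{Theorem}

Cylinders and cones are defined in Section \ref{cones}. For $p=1$ and $r\ge3$, case (2) does not occur.

Our second result has no counterpart for hypersurfaces. Call $f$ \emph{uniform} if $r$ takes a single value on the set of normal vectors with $r(\xi)\ge2$. A hypersurface with constant multiplicities is always uniform. Outside the uniform case, neither the Dupin condition nor any condition on ratios is needed.

\begin{Theorem}\label{th2}
If $f$ has constant multiplicities and is not uniform, then it is Dupin and has constant M\"obius curvatures. Hence it is locally M\"obius equivalent to one of (1)--(3).
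\end{Theorem}

Thus for non-uniform submanifolds with constant multiplicities, the analogue of the Cecil--Chi--Jensen conjecture holds with M\"obius equivalence, and cylinders and cones are the only further examples. We call $f$ \emph{substantial} if its image lies in no hypersphere or hyperplane.

\begin{Corollary}\label{cor1}
Let $f:M^n\to\R^{n+p}$ be substantial with constant multiplicities. It is locally M\"obius equivalent to one of (1)--(3) in each of the following cases:

(a) $p\ge2$ and the restricted normal holonomy group is not transitive on the unit normal sphere, as happens when the normal bundle is flat;

(b) $p>n$.
\end{Corollary}

\begin{Corollary}\label{cor2}
Let $M^n$ be compact. Suppose that $f$ is Dupin with constant M\"obius curvatures, or that it has constant multiplicities and is not uniform. Then $f$ is M\"obius equivalent to an immersion into $\Sp^{n+p}$ with constant principal curvatures.
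\end{Corollary}

In the uniform case neither hypothesis of Theorem \ref{th1} can be dropped in general; see Section \ref{examples}. When $f$ in Theorem \ref{th1} is uniform and substantial, its tubes are Dupin hypersurfaces with constant Lie curvatures, so this special case meets the subject of \cite{Lie}. For non-uniform $f$ the Lie curvatures of a tube vary along its fibres, and the results on hypersurfaces do not apply. Our proofs use neither \cite{Lie} nor the classification in \cite{LQW}.

We work with the M\"obius position vector $Y$ as a spacelike submanifold of Minkowski space. Adapting the proof of \cite[Theorem 4.2]{LQW}, we show that the Blaschke tensor has constant eigenvalues, so that $Y$ has constant principal curvatures. The three cases of Theorem \ref{th1} are then distinguished by the causal type of the curvature normals of $Y$, in the spirit of Wu's work \cite{Wu} in hyperbolic space. Two consequences of a generalized Cartan identity, \eqref{variance} and \eqref{square}, replace the case analysis of \cite[Section 4]{LQW}. For Theorem \ref{th2} we use normal holonomy to produce commuting shape operators, a device that goes back to \cite{O,HOT}. Their joint eigenvalues form a planar configuration, which constant multiplicities determine up to scale.

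The paper is arranged as follows. Section \ref{inv} collects the M\"obius invariants, and Section \ref{cones} characterizes the three models. Sections \ref{pf1} and \ref{pf2} contain the proofs of Theorems \ref{th1} and \ref{th2} and of the corollaries. The generalized Cartan identity is proved in Appendix \ref{app}.

\section{M\"obius invariants of submanifolds in $\R^{n+p}$}\label{inv}

We use Wang's formalism \cite{W,LWZ}. The M\"obius group is the group $O^+(n+p+1,1)$ of the Minkowski space $(\R^{n+p+2}_1,\la\,,\ra)$, acting on null rays. Suppose that $f$ has constant multiplicities. Since it is not totally umbilical, it has no umbilical point. Let $II$ and $H$ be its second fundamental form and mean curvature vector, and put
$$F=\Big(\frac{1+|f|^2}2,\frac{1-|f|^2}2,f\Big),\qquad \rho^2=\frac n{n-1}\big(|II|^2-n|H|^2\big),\qquad Y=\rho F .$$
The immersion $Y$ induces the M\"obius metric $g=\rho^2\,df\cdot df$. The isometry
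\begin{equation}\label{hat}
\xi\longmapsto\hat\xi=(H\cdot\xi)F+(f\cdot\xi,-f\cdot\xi,\xi)
\end{equation}
identifies the normal bundle $\nu$ of $f$ with a subbundle of the normal bundle of $Y$, and we usually omit the hat. Let $N$ be the null normal field of $Y$ with $\la N,Y\ra=1$ and $N\perp\nu$. The structure equations are
\begin{equation}\label{stru}
\begin{split}
d\hat\xi(X)&=-dY(B_\xi X)-\la C(X),\xi\ra Y+\widehat{\nabla^\perp_X\xi},\\
dN(X)&=dY(AX)+C(X).
\end{split}
\end{equation}
Here $A$ is the Blaschke tensor, the $\nu$-valued $1$-form $C$ is the M\"obius form, and $B$ is the M\"obius second fundamental form:
\begin{equation}\label{norm}
B_\xi=\rho^{-1}\big(\mathcal A_\xi-(H\cdot\xi)I\big),\qquad \tr B_\xi=0,\qquad |B|^2=\frac{n-1}n .
\end{equation}
The second fundamental form $\alpha$ of $Y$ and its shape operators $S_\zeta$ are given by
\begin{equation}\label{alpha}
\alpha=-A\,Y-g\,N+B,\qquad S_Y=-I,\quad S_N=-A,\quad S_\xi=B_\xi .
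\end{equation}
In a $g$-orthonormal basis $\{e_i\}$, write $B^\xi_{ij,k}=\la(\nabla_{e_k}B)(e_i,e_j),\xi\ra$ and $C^\xi_i=\la C(e_i),\xi\ra$. The Codazzi equation gives
\begin{equation}\label{cod}
B^\xi_{ij,k}-B^\xi_{ik,j}=\delta_{ij}C^\xi_k-\delta_{ik}C^\xi_j .
\end{equation}
If $C=0$, then $Y$ and $N$ are parallel normal fields of $Y$, and parallel normal fields of $f$ are parallel normal fields of $Y$. In that case the Codazzi and Ricci equations of $Y$ show that $\nabla A$ and $\nabla B$ are totally symmetric and that $[A,B_\xi]=0$ for all $\xi$.

\begin{Lemma}\label{umb}
If $f$ has constant multiplicities, then $U=\{\xi\in\nu: B_\xi=0\}$ is a parallel subbundle, and $C^\xi=0$ for $\xi\in U$. If $f$ is also substantial, then $U=0$.
\end{Lemma}
\begin{proof}
The linear subspaces $U_x=\{\xi\in\nu_x:r(\xi)=1\}$ are preserved by parallel transport. Hence $B^\xi_{ij,k}=0$ for $\xi\in U$, and \eqref{cod} gives $C^\xi=0$. By \eqref{stru}, $U$ is then a constant spacelike subspace of $\R^{n+p+2}_1$ orthogonal to $Y$. A nonzero vector in it would define a hypersphere or hyperplane containing $f(M)$.
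\end{proof}

For hypersurfaces, the next statement is due to Rodrigues and Tenenblat \cite{RT}; see also \cite[Section 2]{LQW}.

\begin{Proposition}\label{char}
An immersion without umbilical points has constant M\"obius curvatures if and only if $B_{\xi(t)}$ has constant eigenvalues for every parallel normal field $\xi(t)$ along every curve. In this case it is Dupin if and only if $C=0$.
\end{Proposition}
\begin{proof}
Suppose that the M\"obius curvatures are constant. Along a given curve, all the differences $\lambda_i(\xi(t))-\lambda_j(\xi(t))$ change by one positive factor, independent of $i,j$ and of the parallel field $\xi$. The same is then true of the eigenvalues of the traceless operators $B_{\xi(t)}$. Their factor is $1$ because $|B|$ is constant. The converse is clear from \eqref{norm}.

Let $\xi(t)$ be parallel along a curve whose initial velocity $X$ is an eigenvector of $B_{\xi(0)}$ with eigenvalue $b$. The corresponding principal curvature is $\lambda(t)=\rho b+H\cdot\xi$. By \eqref{hat},
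$$\hat\xi+bY=\lambda F+(f\cdot\xi,-f\cdot\xi,\xi).$$
At $t=0$ the left side has derivative $-\la C(X),\xi\ra Y$, and the right side has derivative $\lambda'(0)F$. Thus
\begin{equation}\label{dupin}
\lambda'(0)=-\rho\,\la C(X),\xi\ra .
\end{equation}
So $C=0$ implies that $f$ is Dupin.

Conversely, let $f$ be Dupin, let $\xi$ be a unit normal vector, and diagonalize $B_\xi e_i=b_ie_i$. If $b_i=b_j$ for some $j\ne i$, then $C^\xi_i=B^\xi_{jj,i}-B^\xi_{ji,j}=0$ by \eqref{cod} and Lemma \ref{pert}. If $b_i$ is simple, its eigenline depends smoothly on the normal vector near $\xi$. Integrating the horizontal lift of this eigenline gives a one-dimensional curvature surface tangent to $e_i$. Then \eqref{dupin} gives $C_i^\xi=0$.
\end{proof}

\section{Cylinders and cones}\label{cones}

Let $1\le k<n$. The \emph{cylinder} over $u:M^k\to\R^{k+p}$ is
$$f(y,x)=(y,u(x)),\qquad y\in\R^{n-k}.$$
The \emph{cone} over $u:M^k\to\Sp^{k+p}\subset\R^{k+p+1}$ is
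$$f(t,y,x)=(y,tu(x)),\qquad t>0,\quad y\in\R^{n-k-1}.$$
In both cases the normal vectors of $f$ are the vectors $(0,\xi)$ with $\xi$ normal to $u$. Such a field is parallel exactly when $\xi$ is parallel along the projected curve. The principal curvatures of $f$ are $0$ and those of $u$, the latter divided by $t$ in the case of a cone. Moreover $dt$ vanishes on the eigenspaces of the nonzero principal curvatures. Hence all the submanifolds (1)--(3) are Dupin with constant M\"obius curvatures. This proves the ``if'' part of Theorem \ref{th1}.

The models can be recognized from $Y$ as follows; compare \cite[Section 3]{LQW}.

\begin{Proposition}\label{models}
Suppose that $Y$ has constant principal curvatures in $\R^{n+p+2}_1$.

(a) If $Y$ has a parallel timelike normal field $v$ with $S_v=0$, then $f$ is M\"obius equivalent to a submanifold of type (1).

(b) Suppose that there are a parallel distribution $D\neq0$ and a parallel normal field $v$ of $Y$ with $\la v,v\ra\le0$ such that
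$$\alpha(X,Z)=g(X,Z)v\quad(X\in D,\ Z\in TM),\qquad S_v|_{D^\perp}=0 .$$
Then $f$ is locally M\"obius equivalent to a submanifold of type (2) if $\la v,v\ra=0$, and of type (3) if $\la v,v\ra<0$.
\end{Proposition}
\begin{proof}
(a) The vector $v$ is constant, and so is $\la Y,v\ra$. After a Lorentz transformation we have $Y=c(1,x)$, with $c$ constant and $x:M\to\Sp^{n+p}$. A parallel normal field $\xi$ of $x$ gives the parallel normal field $(0,\xi)$ of $Y$. So $x$ has constant principal curvatures.

(b) We have $\la v,Y\ra=-1$ by \eqref{alpha}, and $m=\dim D<n$ because $B\ne0$. Let $\pi$ be the orthogonal projection onto $D$. For a section $X$ of $D$,
$$Z(dY(X))=dY(\nabla_ZX)+g(X,Z)v,\qquad dv(Z)=-\la v,v\ra\,dY(\pi Z).$$
Hence $V=dY(D)\oplus\R v$ is a constant subspace.

If $v$ is null, it is constant, and we may assume $v=(1,-1,0)$. Then $Y=F$. A parallel normal field $\xi$ of $f$ gives the parallel normal field $(f\cdot\xi,-f\cdot\xi,\xi)$ of $Y$, with shape operator $\mathcal A_\xi$. So $f$ has constant principal curvatures. Since $V$ is constant, $df(D)$ is a constant subspace of $\R^{n+p}$. Thus $f$ is locally a cylinder of type (2).

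Now let $\la v,v\ra=-c^{-2}$ with $c>0$. Then $V$ is Lorentzian, and we may assume that it is spanned by the first $m+1$ coordinate vectors. The $V$-component of $Y$ is $c^2v$. Hence $Y=c(h,u)$, where $h$ takes values in the unit hyperboloid $\mathbb H^m\subset V$ and $u$ in the unit sphere of $V^\perp$. We have $c\,dh=dY\circ\pi$ and $c\,du=dY\circ(I-\pi)$. In a local product decomposition tangent to $D\oplus D^\perp$, the map $h$ is therefore a local diffeomorphism on the first factor, and $u$ is an immersion of the second. In the half-space coordinates
$$h=\Big(\frac{1+t^2+|y|^2}{2t},\frac{1-t^2-|y|^2}{2t},\frac yt\Big)$$
we read off $f=(y,tu)$. Parallel normal fields of $u$ are parallel normal fields of $Y$, so $u$ has constant principal curvatures.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{pf1}

In this section $f$ is Dupin with constant M\"obius curvatures. By Proposition \ref{char}, $C=0$ and the eigenvalues of $B_\xi$ are invariant under parallel transport. Passing to the universal cover, we assume that $M$ is simply connected.

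\subsection{The Blaschke tensor}

\begin{Proposition}\label{blas}
The eigenvalues of $A$ are constant, and $Y$ has constant principal curvatures.
\end{Proposition}
\begin{proof}
We work on the open dense set where the multiplicities of $A$ are locally constant. For $\xi\in\nu_x$ choose an orthonormal basis with $Ae_i=a_ie_i$ and $B_\xi e_i=b_ie_i$. Each $a_i$ extends to a smooth eigenvalue function near $x$. Differentiating $[A,B_\xi]=0$ gives
\begin{equation}\label{comm}
(b_i-b_j)A_{ij,k}=(a_i-a_j)B^\xi_{ij,k}.
\end{equation}
By Lemma \ref{pert} and total symmetry, $B^\xi_{ij,k}=0$ unless $b_i,b_j,b_k$ are distinct. Taking $k=i$ in \eqref{comm}, we get $e_j(a_i)=A_{ii,j}=0$ whenever $b_j\ne b_i$. In other words,
\begin{equation}\label{grad}
B_\xi\nabla a_i=b_i\nabla a_i .
\end{equation}

Suppose that $\nabla a_1\ne0$ on some open set. By \eqref{grad}, every $B_\xi$ is a scalar on the $a_1$-eigenspace of $A$. Write this scalar as $\la\eta,\xi\ra$, with $\eta$ a smooth section of $\nu$. For parallel $\xi(t)$, the function $\la\eta,\xi(t)\ra$ is a continuous eigenvalue of $B_{\xi(t)}$, hence constant. So $\eta$ is parallel.

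Along a short integral curve of $\nabla a_1$, choose a parallel field $\xi$ with $B_\xi\neq0$, taking $\xi=\eta$ if $B_\eta\ne0$. The eigenprojections of $A$ and $B_\xi$ are smooth and commute, so the basis $\{e_i\}$ can be chosen smoothly along the curve. The numbers $b_j$ are constant. By the choice of $\xi$, so are the numbers $g(B_\eta e_j,e_j)$. From \eqref{grad},
\begin{equation}\label{dots}
\dot a_1=|\nabla a_1|^2>0,\qquad \dot a_j=g(\nabla a_j,\nabla a_1)=0\quad\text{if }b_j\ne b_1 .
\end{equation}
If some $B^\xi_{1j,k}$ were nonzero on an interval, then $b_1,b_j,b_k$ would be distinct, and \eqref{comm} would give
$$\frac{a_1-a_j}{b_1-b_j}=\frac{a_1-a_k}{b_1-b_k}$$
there. Differentiating this contradicts \eqref{dots}. Hence all $B^\xi_{1j,k}$ vanish along the curve.

Since $B_\xi$ is traceless and nonzero, there is a $j$ with $b_j\ne b_1$. We have $\alpha(e_1,e_j)=0$ and $B(e_1,e_1)=\eta$. Proposition \ref{cartan} with $\zeta=\xi$ now gives
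$$0=\la\alpha(e_1,e_1),\alpha(e_j,e_j)\ra=a_1+a_j+g(B_\eta e_j,e_j)$$
along the curve. This again contradicts \eqref{dots}.

Thus the smooth functions $\tr A^k$ have zero differential on a dense set, and so they are constant. Finally, a parallel normal field of $Y$ along a curve has the form $\zeta=c_1Y+c_2N+\xi$, with $c_1,c_2$ constant and $\xi$ parallel. Since $A$ and $B_\xi$ commute, the eigenvalues of $S_\zeta=-c_1I-c_2A+B_\xi$ lie in a fixed finite set. By continuity they are constant.
\end{proof}

\subsection{Curvature normals}

Let $\mathcal P$ be the vector space of parallel normal fields of $Y$ on $M$. It contains $Y$ and $N$. So it is Lorentzian, and its orthogonal complement in each normal space is positive definite. By the Ricci equation, each $S_\zeta$ with $\zeta\in\mathcal P$ commutes with all shape operators, and by Proposition \ref{blas} it has constant eigenvalues. Therefore there are distinct $v_1,\dots,v_l\in\mathcal P$ and a smooth orthogonal decomposition $TM=D_1\oplus\dots\oplus D_l$ such that
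$$S_\zeta|_{D_i}=\la v_i,\zeta\ra I\quad(\zeta\in\mathcal P),\qquad \alpha(D_i,D_j)=0\quad(i\ne j).$$
Put $m_i=\dim D_i$. For any parallel normal field $\zeta(t)$ along a curve, $\tr(S_{\zeta(t)}|_{D_i})$ is continuous and takes finitely many values. Hence $\tr(\alpha|_{D_i})$ is parallel, and so
\begin{equation}\label{mean}
\tr(\alpha|_{D_i})=m_iv_i .
\end{equation}
For sections $X$ of $D_i$ and $Z$ of $D_j$, any vector $W$, and $\zeta\in\mathcal P$, we have
\begin{equation}\label{conn}
g((\nabla_WS_\zeta)X,Z)=\la v_i-v_j,\zeta\ra\,g(\nabla_WX,Z).
\end{equation}
The left side is totally symmetric. If $W$ is a section of $D_k$, it follows that
\begin{equation}\label{line}
g(\nabla_WX,Z)(v_i-v_j)=g(\nabla_ZX,W)(v_i-v_k).
\end{equation}

Fix $\zeta\in\mathcal P$ such that the numbers $s_i=\la v_i,\zeta\ra$ are distinct. Let $\tau_{ijk}\ge0$ be the squared norm of the restriction of $\nabla S_\zeta$ to $D_i\times D_j\times D_k$. It is symmetric in its indices. By \eqref{conn} and \eqref{line}, it vanishes unless $v_i,v_j,v_k$ are three distinct points of an affine line. Summing \eqref{cid} over orthonormal bases of $D_i$ and $D_j$ and using \eqref{mean}, we obtain
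\begin{equation}\label{block}
m_im_j\la v_i,v_j\ra=2\sum_{k\ne i,j}\frac{\tau_{ijk}}{(s_k-s_i)(s_k-s_j)}\qquad(i\ne j).
\end{equation}

\subsection{The reducible cases}

\begin{Lemma}\label{causal}
If $\la v_1,v_1\ra\le0$, then $D=D_1$ and $v=v_1$ satisfy the hypotheses of Proposition \ref{models}(b).
\end{Lemma}
\begin{proof}
Take an affine line through $v_1$ that contains some other $v_j$. Let $J$ be the set of all $j\ne1$ with $v_j$ on this line. There is a vector $w$ with $v_j=v_1+(s_j-s_1)w$ for $j\in J$. Put $x_j=1/(s_j-s_1)$. Multiplying \eqref{block} for the pair $1,j$ by $x_j$ gives
$$m_1m_j\big(\la v_1,v_1\ra x_j+\la v_1,w\ra\big)=2\sum_{k\in J\setminus\{j\}}\tau_{1jk}\frac{x_j^2x_k^2}{x_j-x_k}\qquad(j\in J).$$
Let $\bar x=\sum_Jm_jx_j/\sum_Jm_j$. Multiply by $x_j-\bar x$, sum over $J$, and symmetrize the right side in $j,k$. The result is
\begin{equation}\label{variance}
m_1\la v_1,v_1\ra\sum_{j\in J}m_j(x_j-\bar x)^2=\sum_{j,k\in J}\tau_{1jk}\,x_j^2x_k^2 .
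\end{equation}
The left side is nonpositive, and the line was arbitrary. Hence $\tau_{1jk}=0$ for all $j,k$. By \eqref{conn}, $D_1$ is parallel. By \eqref{block}, $\la v_1,v_j\ra=0$ for $j\ne1$, that is, $S_{v_1}=0$ on $D_1^\perp$.

It remains to show that $S_\mu|_{D_1}=\la v_1,\mu\ra I$ for every normal vector $\mu$ of $Y$. Let $E_1,\dots,E_q$ be the eigenspaces of $S_\mu|_{D_1}$, of dimensions $d_1,\dots,d_q$. Write
$$h_a=\tr(\alpha|_{E_a})=d_av_1+\beta_a .$$
Then $\beta_a\perp\mathcal P$, and $\sum_a\beta_a=0$ by \eqref{mean}.

Since $D_1$ is parallel and $\alpha(D_1,D_1^\perp)=0$, we have $(\nabla\alpha)(D_1,D_1^\perp)=0$. Apply \eqref{cid} to $\mu$, in an eigenbasis adapted to $D_1\oplus D_1^\perp$, and sum over all pairs $e_i,e_j\in D_1$ with different eigenvalues. On the right only vectors $e_k\in D_1$ contribute, and the terms cancel in triples by \eqref{div} with $\phi=1$. On the left, each $\alpha(e_i,e_j)$ is orthogonal to $\mathcal P$ and so has nonnegative square. Therefore
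$$0\le\sum_{a\ne b}\la h_a,h_b\ra=\Big(m_1^2-\sum_ad_a^2\Big)\la v_1,v_1\ra-\sum_a\la\beta_a,\beta_a\ra .$$
This forces all $\beta_a=0$. So the eigenvalue of $S_\mu$ on each $E_a$ is $\la h_a,\mu\ra/d_a=\la v_1,\mu\ra$.
\end{proof}

\subsection{The spherical case}

\begin{Lemma}\label{space}
If $\la v_i,v_i\ra>0$ for all $i$, then $E=\operatorname{span}\{v_1,\dots,v_l\}$ is positive definite.
\end{Lemma}
\begin{proof}
For a linear form $\phi\in E^*$ with all $\phi_i=\phi(v_i)\ne0$, put $w_\phi=\sum_im_iv_i/\phi_i$. By \eqref{block},
$$\sum_{i\ne j}\frac{m_im_j\la v_i,v_j\ra}{\phi_i\phi_j}
=4\sum_{i<j<k}\frac{\tau_{ijk}}{\phi_i\phi_j\phi_k}\sum_{\rm cyclic}\frac{\phi_k}{(s_k-s_i)(s_k-s_j)} .$$
If $\tau_{ijk}\ne0$, then $v_i,v_j,v_k$ lie on a line, and on this line $\phi$ is an affine function of $\la\cdot,\zeta\ra$. By \eqref{div} the right side vanishes. Thus
\begin{equation}\label{square}
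\la w_\phi,w_\phi\ra=\sum_i\frac{m_i^2\la v_i,v_i\ra}{\phi_i^2}\ \ge\ \varepsilon\|w_\phi\|^2 .
\end{equation}
Here $\|\cdot\|$ is any fixed norm on $E$, and $\varepsilon=l^{-1}\min_i\la v_i,v_i\ra/\|v_i\|^2>0$. The last step is the Cauchy--Schwarz inequality.

It now suffices to show that the vectors $w_\phi$ are dense in $E$. We use the familiar device of maximizing a product of linear forms on a bounded chamber. Order the $v_i$ so that $v_1,\dots,v_d$ is a basis of $E$, and let $w=\sum_{i\le d}c_iv_i$ with all $c_i\ne0$. Consider the compact simplex
$$\{\phi\in E^*:\ \phi(w)=n,\ c_i\phi_i\ge0\text{ for }i\le d\}.$$
The function $\prod_{i\le l}|\phi_i|^{m_i}$ vanishes on its boundary but not identically, so it has a positive interior maximum. At that point the Lagrange condition says that $w_\phi$ is a multiple of $w$. Since $\phi(w_\phi)=\sum_im_i=n=\phi(w)$, we get $w_\phi=w$.
\end{proof}

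\begin{proof}[Proof of Theorem \ref{th1} and Corollary \ref{cor2}]
If $\la v_i,v_i\ra\le0$ for some $i$, then Lemma \ref{causal} and Proposition \ref{models}(b) give case (2) or (3). Otherwise, by Lemma \ref{space}, the Lorentzian space $\mathcal P$ contains a timelike vector $v$ orthogonal to all the $v_i$. Then $S_v=0$, and Proposition \ref{models}(a) gives case (1). This proves the theorem.

In each case a single M\"obius transformation works on the whole universal cover, and hence on the original manifold. In case (2) it gives an immersion of $M$ into $\R^{n+p}$ whose tangent spaces contain a fixed nonzero vector. In case (3) it gives a submersion $h:M\to\mathbb H^m$. Neither is possible when $M$ is compact. This proves Corollary \ref{cor2} under its first hypothesis. The second hypothesis implies the first by Theorem \ref{th2}, proved next.
\end{proof}

\section{Submanifolds with constant multiplicities}\label{pf2}

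Let $f$ have constant multiplicities, and let $\nu'$ be the orthogonal complement of $U$ in $\nu$. By Lemma \ref{umb}, $\nu'$ is a parallel subbundle. The map $\xi\mapsto B_\xi$ is injective on it. Fix $x\in M$, and let $G$ be the restricted holonomy group of $\nu'$ at $x$. Given a curve starting at $x$, we write $\xi(t)$ for the parallel transport of $\xi\in\nu'_x$.

\subsection{Commuting shape operators}

\begin{Lemma}\label{plane}
Suppose that $\dim\nu'_x\ge2$ and that $G$ is not transitive on the unit sphere of $\nu'_x$. For each unit vector $\xi\in\nu'_x$ there is a unit vector $\eta\in\nu'_x$, orthogonal to $\xi$, such that the following hold along every curve from $x$.

(a) The operators $B_{\xi(t)}$ and $B_{\eta(t)}$ commute.

(b) Their distinct joint eigenvalues $z_1(t),\dots,z_s(t)\in\R^2$ do not lie on a line.

(c) With a suitable labelling, the multiplicities are constant and $z_i(t)=c(t)z_i(0)$ for a positive function $c$.
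\end{Lemma}
\begin{proof}
Let $\mathfrak g$ be the Lie algebra of $G$. An open orbit of a group of isometries is also closed, and the unit sphere is connected. So no orbit is open in the sphere, and there is a unit vector $\eta$ orthogonal to $\xi$ and to $\mathfrak g\xi$. By the Ambrose--Singer theorem, the curvature operators of $\nu'$, transported back to $x$, belong to $\mathfrak g$. Hence $\la R^\perp(X,Z)\xi(t),\eta(t)\ra=0$, and the Ricci equation of $f$ gives (a).

For $a=(a_1,a_2)\in\R^2$, the eigenvalues of $B_{a_1\xi(t)+a_2\eta(t)}$ are the numbers $a\cdot z_i(t)$. If the $z_i(t)$ were collinear, this traceless operator would be a scalar, hence zero, for some $a\ne0$. That is impossible in $\nu'$, which proves (b).

By hypothesis, the number $r(a)$ of distinct values $a\cdot z_i(t)$ does not depend on $t$. So $s=\max_ar(a)$ does not depend on $t$ either. Choose $a$ with $r(a)=s$. The eigenspaces of $B_{a_1\xi(t)+a_2\eta(t)}$ vary continuously, and they are the joint eigenspaces. Thus the $z_i(t)$ can be labelled continuously, with constant multiplicities.

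The set $\{a:r(a)<s\}$ is the union of the lines $(z_i(t)-z_j(t))^\perp$, $i\neq j$. It is a finite union of lines independent of $t$. By continuity, every difference $z_i(t)-z_j(t)$ keeps its direction.

Suppose that $z_1(0),z_2(0),z_3(0)$ are not collinear. Apply to the configuration at time $t$ the translation and positive homothety that take $z_1(t),z_2(t)$ to $z_1(0),z_2(0)$. A point off the line $z_1z_2$ is determined by its directions from $z_1$ and $z_2$, so it also returns to its initial position. In particular $z_3$ does. Each remaining point is determined by its directions from $z_1$ and $z_3$. Hence $z_i(t)=c(t)z_i(0)+z(t)$ for all $i$. Both operators are traceless, so $z(t)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

Suppose that $f$ is not uniform. By parallel transport, $r$ is nonconstant on $\nu'_x\setminus\{0\}$ for every $x$. Therefore $\dim\nu'_x\ge2$ and $G$ is not transitive, so Lemma \ref{plane} applies.

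We first show that the M\"obius curvatures are constant. Fix a curve from $x$, and consider the polynomials on $\nu'_x$ given by
$$P_{k,t}(\xi)=\tr B_{\xi(t)}^k,\qquad Q_t=P_{2,t}.$$
Each $Q_t$ is a positive definite quadratic form in at least two variables, hence irreducible over $\R$. By Lemma \ref{plane}(c), the spectrum of $B_{\xi(t)}$ is that of $B_\xi$ multiplied by a positive number, which may depend on $\xi$. Consequently
$$P_{k,t}^2\,Q_0^k=P_{k,0}^2\,Q_t^k\qquad\text{for all }k .$$
If some $Q_t$ were not proportional to $Q_0$, then $Q_0^k$ would divide $P_{k,0}^2$, which has the same degree. Every $P_{k,0}$ would then be constant on the connected ellipsoid $Q_0=1$. The spectrum of $B_\xi$ would be constant there, and $r$ would be constant on $\nu'_x\setminus\{0\}$, a contradiction.

So $Q_t$ is proportional to $Q_0$. Both have trace $|B|^2$, whence $Q_t=Q_0$. Thus $B_{\xi(t)}$ has constant eigenvalues for $\xi\in\nu'_x$, and hence for all $\xi\in\nu_x$. By Proposition \ref{char}, the M\"obius curvatures are constant.

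Next we show that $C=0$. Take $\xi,\eta$ as in Lemma \ref{plane}, and a common orthonormal eigenbasis $\{e_i\}$ at $x$ with eigenvalues $b_i^\xi$ and $b_i^\eta$. Lemma \ref{pert} gives $B^\xi_{ii,j}=0$. So by \eqref{cod}, $B^\xi_{ij,i}=-C^\xi_j$ for $i\ne j$, and likewise for $\eta$. Differentiate $[B_{\xi(t)},B_{\eta(t)}]=0$ along a curve with initial velocity $e_i$, and take the $(i,j)$ entry. This gives
$$C_j^\xi\,(b_i^\eta-b_j^\eta)=C_j^\eta\,(b_i^\xi-b_j^\xi).$$
For fixed $j$, the vectors $(b_i^\xi-b_j^\xi,\,b_i^\eta-b_j^\eta)$ span $\R^2$ by Lemma \ref{plane}(b). Hence $C_j^\xi=0$. Since $x$ and $\xi$ were arbitrary, this and Lemma \ref{umb} give $C=0$. By Proposition \ref{char}, $f$ is Dupin, and Theorem \ref{th1} completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{cor1}]
By Lemma \ref{umb}, $\nu'=\nu$. We show that $f$ is not uniform.

In case (a), apply Lemma \ref{plane}. A nonzero $a\perp z_1(0)-z_2(0)$ has $2\le r(a)<s$, while a generic $a$ has $r(a)=s$.

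In case (b), take $\xi\ne0$ and an eigenvector $e$ of $B_\xi$ for its largest eigenvalue $b>0$. Since $p>n$, there is an $\eta\ne0$ with $B_\eta e=0$, and $\eta$ is independent of $\xi$. The number $b$ is an eigenvalue of $B_{\xi+t\eta}$ for all $t\in\R$. If $f$ were uniform, the distinct eigenvalues of this family would never meet, so $b$ would remain the largest. But $B_\eta$ is traceless and nonzero, so the largest eigenvalue tends to infinity with $t$.
\end{proof}

\subsection{Examples}\label{examples}

The following uniform submanifolds have constant multiplicities. Each satisfies exactly one of the two hypotheses of Theorem \ref{th1}, so the exception in Theorem \ref{th2} is necessary.

\medskip\noindent
\textbf{Cylinders over minimal surfaces.} Consider $f(z,y)=(z,z^2,y)\in\mathbb C^2\times\R^{n-2}$. For every unit normal vector, the nonzero principal curvatures are $\pm\kappa$ with $\kappa=2(1+4|z|^2)^{-3/2}$. So the M\"obius curvatures are constant. The two principal directions span the tangent plane of the complex curve, and $\kappa$ is not constant, so $f$ is not Dupin. The cylinder over a catenoid is a similar example in codimension one.

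\medskip\noindent
\textbf{The submanifolds of Pinkall and Thorbergsson} \cite{PT}. Let $m\ge4$, and let $a\ne b$ be positive with $a^2+b^2=1$. Consider
$$\{(x,y)\in\R^m\times\R^m:\ |x|=a,\ |y|=b,\ x\cdot y=0\}\subset\Sp^{2m-1},$$
with unit normals $\xi_1=(\frac bax,-\frac aby)$ and $\xi_2=(y,x)$. The principal curvatures for $\cos\theta\,\xi_1+\sin\theta\,\xi_2$ are $0$, which is simple, and the two roots of
$$\lambda^2+\Big(\frac ba-\frac ab\Big)\lambda\cos\theta-1=0,$$
each of multiplicity $m-2$. The Dupin condition is automatic for multiple principal curvatures, so the submanifold is Dupin. Along the tangent field $(\frac aby,-\frac bax)$ the derivative of $\xi_1$ is $\xi_2$. Hence $\theta$ changes under parallel transport, and so does the ratio of the two roots. The M\"obius curvatures are therefore not constant.

\medskip
For substantial submanifolds, constant M\"obius curvatures thus imply the Dupin condition when $p>n$, and they do not when $p\le2$. In the range $3\le p\le n$ we have proved this implication only for non-uniform submanifolds. We do not know whether it holds for the uniform ones.

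\appendix
\section{A generalized Cartan identity}\label{app}

\begin{Lemma}\label{pert}
Let $S(t)$ be a smooth curve of symmetric matrices with constant eigenvalues, and let $S(0)=\operatorname{diag}(s_1,\dots,s_n)$. Then at $t=0$,
$$S'_{ij}=0\quad\text{if }s_i=s_j,\qquad S''_{ii}=2\sum_{k:\,s_k\ne s_i}\frac{(S'_{ik})^2}{s_k-s_i}.$$
\end{Lemma}
\begin{proof}
The eigenprojections are fixed polynomials in $S(t)$, so there is a smooth orthonormal eigenframe. Hence $S'=[\Omega,S]$ with $\Omega(t)$ skew-symmetric, and $S''=[\Omega',S]+[\Omega,S']$. At $t=0$ this gives $S'_{ik}=(s_k-s_i)\Omega_{ik}$ and $S''_{ii}=2\sum_k\Omega_{ik}S'_{ik}$.
\end{proof}

The next formula extends the one for Codazzi tensors with constant eigenvalues in \cite{Li} and \cite[Appendix A]{LQW}. The normal curvature contributes an additional term.

\begin{Proposition}\label{cartan}
Let $Y$ be a spacelike immersion into Minkowski space with second fundamental form $\alpha$. Let $\zeta$ be a normal vector at $x$ such that the eigenvalues of $S_\zeta$ are preserved by parallel transport along every curve from $x$. In an orthonormal basis with $S_\zeta e_i=s_ie_i$, put $\alpha_{ij}=\alpha(e_i,e_j)$ and $T_{ijk}=\la(\nabla_{e_k}\alpha)(e_i,e_j),\zeta\ra$. Then, whenever $s_i\ne s_j$,
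\begin{equation}\label{cid}
\la\alpha_{ii},\alpha_{jj}\ra-2\la\alpha_{ij},\alpha_{ij}\ra=2\sum_{k:\,s_k\ne s_i,s_j}\frac{T_{ijk}^2}{(s_k-s_i)(s_k-s_j)} .
\end{equation}
\end{Proposition}
\begin{proof}
By the Codazzi equation, $T$ is totally symmetric. Apply Lemma \ref{pert} in parallel frames along geodesics from $x$. It shows that $T_{ijk}=0$ unless $s_i,s_j,s_k$ are distinct, and that
$$\la(\nabla^2_{e_j,e_j}\alpha)(e_i,e_i),\zeta\ra=2\sum_{k:\,s_k\ne s_i,s_j}\frac{T_{ijk}^2}{s_k-s_i}.$$
The Codazzi equation and the Ricci identity give
\begin{multline*}
(\nabla^2_{e_i,e_i}\alpha)(e_j,e_j)-(\nabla^2_{e_j,e_j}\alpha)(e_i,e_i)\\
=R^\perp(e_i,e_j)\alpha_{ij}-\alpha(R(e_i,e_j)e_i,e_j)-\alpha(e_i,R(e_i,e_j)e_j).
\end{multline*}
Take the inner product with $\zeta$. The left side becomes $s_j-s_i$ times the right side of \eqref{cid}. By the Ricci equation, the first term on the right becomes
$$g([S_{\alpha_{ij}},S_\zeta]e_i,e_j)=(s_i-s_j)\la\alpha_{ij},\alpha_{ij}\ra .$$
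By the Gauss equation, the other two terms add up to $(s_j-s_i)\big(\la\alpha_{ii},\alpha_{jj}\ra-\la\alpha_{ij},\alpha_{ij}\ra\big)$. Dividing by $s_j-s_i$ gives \eqref{cid}.
\end{proof}

When summing \eqref{cid} we use the vanishing of second divided differences: for an affine function $\phi$ and distinct numbers $a,b,c$,
\begin{equation}\label{div}
\frac{\phi(a)}{(a-b)(a-c)}+\frac{\phi(b)}{(b-a)(b-c)}+\frac{\phi(c)}{(c-a)(c-b)}=0 .
\end{equation}

\end{document}
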